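# Tight Recourse Bounds for Dynamic Graph Coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *dynamic graph coloring*, a graph changes one update at a time, and an algorithm must keep it properly colored with $c$ colors while recoloring few vertices. The standard algorithms are instances of data-structure dynamization. On $n$-vertex bipartite graphs they recolor $n^{O(1/c)}$ vertices per update. The known lower bound, which holds even for forests, is $\Omega(n^{2/(c(c-1))})$. Barba et al. (2017) asked for this gap to be closed.

We close it by adapting an adversary from the competitive analysis of dynamization. For $q$-colorable graphs and any fixed $c\ge q\ge2$, the optimal amortized number of recolorings is $\Theta(n^{1/k})$, where $k=\lfloor (c-1)/(q-1)\rfloor$ under edge updates and $k=\lfloor c/q\rfloor$ under vertex updates. The lower bounds hold even offline. For forests it is the upper bound that was weak: we give a deterministic algorithm that recolors $n^{O(1/c^2)}$ vertices per edge update. This is optimal up to the constant in the exponent.

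## 1 Introduction

### 1.1 Background

Inserting an edge between two vertices of the same color forces one of them to change color, and that change can force others. The number of vertices recolored is called the *recourse*. With few colors it can be large. For example, if a forest is colored with two colors, an edge joining two trees can force one of them to be recolored entirely. Extra colors reduce the recourse, and the question is by how much.

Barba et al. [1] began the study of this tradeoff. Their algorithms follow the *dynamization* scheme of Bentley and Saxe [3]. The vertices are kept in a few groups, each colored statically from its own palette, and recently updated groups are periodically merged into older ones. On $q$-colorable graphs, for any integer $\beta\ge1$, this gives $O(q\beta)$ colors with recourse $O(\beta n^{1/\beta})$ per update. It also gives $O(q\beta n^{1/\beta})$ colors with recourse $O(\beta)$, which Solomon and Wein [14] improved to $\tilde O((q/\beta)\log^2n)$ colors.

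In the other direction, Barba et al. showed that for any fixed $c\ge2$, maintaining a $c$-coloring of a forest takes recourse $\Omega(n^{2/(c(c-1))})$ per update. So for bipartite graphs the optimal exponent lies between order $1/c^2$ and order $1/c$. They left this gap as an open problem, for forests as well as for general graphs, and we know of no later improvement to either side. Subsequent work on sparse graphs has concentrated on update time [10] and on *implicit* colorings [5, 8], which avoid the lower bound by computing colors only when queried.

*Relation to competitive dynamization.* Mathieu, Rajaraman, Young and Yousefi [12] prove that no deterministic dynamization algorithm with at most $k$ components is better than $k$-competitive. Their adversary has $k+1$ tiers of items with widely separated weights, and it tries to force a representative of each tier into a separate component. When the algorithm escapes by rebuilding an item of some tier, the adversary resumes from the next lighter tier. Its new item is negligible next to what the algorithm just paid.

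We use the same scheme, with colors in place of components. This requires a set of vertices to act as a single heavy item. The forest construction of [1] also uses separated scales, but its size is the *product* of the scales. We use sparse dispersers, so that the size is governed by the largest scale alone. Dispersers create cycles, and our algorithm for forests shows that cycles are needed.

### 1.2 Problem definitions

**Definitions.**

- An *input* is a sequence $G_0,G_1,\dots,G_T$ of graphs on a fixed set $V$ of $n\ge2$ vertices, where $G_0$ has no edges. It is *$q$-colorable* if every $G_t$ is.
- Under *edge updates*, $G_{t-1}$ and $G_t$ differ in one edge. Under *vertex updates*, all edges in which they differ are incident to one vertex, which is said to be *updated at time $t$*.
- A *solution* with $c$ colors is a sequence $\varphi_0,\dots,\varphi_T$, where $\varphi_t:V\to[c]$ properly colors $G_t$. Here $[c]=\{1,\dots,c\}$.
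- The *recourse* of a solution is $\sum_{t=1}^T|\{v:\varphi_t(v)\ne\varphi_{t-1}(v)\}|$.
- An algorithm is *online* if $\varphi_t$ depends only on $G_0,\dots,G_t$.
- An algorithm has *amortized recourse* $r$ if, for some $b$ that may depend on $n$ but not on the input, its recourse is always at most $rT+b$. Our algorithms have $b=0$.

*Remarks.* A vertex update amounts to deleting a vertex and inserting a new one together with its edges. We measure recourse rather than running time. As in [1, 14], the algorithm for general graphs calls a routine that $q$-colors a static graph. Logarithms are base 2 unless marked otherwise.

Given $c\ge q\ge2$, define
$$
k=\begin{cases}\lfloor (c-1)/(q-1)\rfloor&\text{under edge updates,}\\ \lfloor c/q\rfloor&\text{under vertex updates.}\end{cases}
$$

### 1.3 Statement of results

#### Graphs of bounded chromatic number

**Theorem 1 (Section 2).** *On $q$-colorable inputs, in either update model, the online algorithm Layers (Figure 1) uses at most $c$ colors and has amortized recourse at most $4k\lceil n^{1/k}\rceil$.*

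Under vertex updates this is essentially the algorithm of [1], with its colors counted exactly. Under edge updates it saves one color in every layer but the first. The next theorem shows that both exponents are optimal.

**Theorem 2 (Section 3.3).** *Fix $c\ge q\ge2$ and either update model. For every sufficiently large $n$ there are arbitrarily long $q$-colorable inputs on which every solution with $c$ colors has recourse $\Omega(n^{1/k})$ per update.*

The inputs are fixed in advance, so the bound applies to randomized and offline algorithms. For bipartite graphs under edge updates, the optimal recourse is therefore $\Theta(n^{1/(c-1)})$.

The constant in Theorem 2 decays rapidly with $c$. Against deterministic algorithms, an adaptive adversary loses only a polynomial factor.

**Theorem 3 (Section 3.4).** *Consider any deterministic online algorithm that uses $c\ge2$ colors under edge updates.*

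*(i) If $n\ge64^{c-1}$, its amortized recourse on bipartite inputs is at least $n^{1/(c-1)}/(4096\,c^4)$.*

*(ii) If $n\ge32^{c(c-1)/2}$, its amortized recourse on forests is at least $n^{2/(c(c-1))}/(256\,c)$.*

Part (ii) is the bound of [1], with the dependence on $c$ made explicit.

#### Forests

**Theorem 4 (Section 4).** *For every integer $S$ with $1\le S\le\log n$, there is a deterministic online algorithm for forests under edge updates that uses at most $75\lceil\sqrt S\rceil$ colors and has amortized recourse $O(n^{1/S}\log^3n)$.*

For comparison, the algorithm of [1] uses $\Theta(S)$ colors to reach the exponent $1/S$. Taking $S=\lfloor c/75\rfloor^2$ for $c\ge75$, Theorems 3 and 4 show that the optimal recourse on forests is $n^{\Theta(1/c^2)}$ for fixed $c$. The theorems also determine the number of colors needed for a given recourse.

**Corollary 5 (Section 4.4).** *Let $\log^8n\le r\le n$. Under edge updates, the least number of colors with which a deterministic online algorithm achieves amortized recourse $r$ is*
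$$
\Theta\!\left(\frac{\log n}{\log r}\right)\ \text{ on bipartite graphs,}\qquad
\Theta\!\left(\sqrt{\frac{\log n}{\log r}}\right)\ \text{ on forests.}
$$

## 2 Upper bound for $q$-colorable graphs (Theorem 1)

The algorithm keeps $k$ partial colorings, called *layers*, with disjoint palettes. Palette 1 has $q$ colors. Each other palette has $q-1$ colors under edge updates and $q$ colors under vertex updates. By the definition of $k$, there are at most $c$ colors in all. Each vertex takes its color from the highest-numbered layer that colors it.

> **algorithm Layers**
>
> 1. Let $d=\lceil n^{1/k}\rceil$. Layer 1 gives all vertices the same color. The other layers are empty.
> 2. For each time $t=1,2,\dots,T$:
>    1. Let $j\in[k]$ be minimum such that $d^{k-j}$ divides $t$. Let $\chi:V\to[q]$ properly color $G_t$.
>    2. If $j=1$, let $W=V$. Otherwise let $t'$ be the largest multiple of $d^{k-j+1}$ below $t$, and call an edge of $G_t$ *bad* if $\varphi_{t'}$ gives its endpoints the same color.
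>       - Under edge updates, $W$ consists of the endpoints $v$ of bad edges that have $\chi(v)\ne q$.
>       - Under vertex updates, $W$ consists of the vertices updated after time $t'$.
>    3. Erase layers $j,\dots,k$. In layer $j$, give each $v\in W$ the $\chi(v)$th color of palette $j$.

**Figure 1.** The algorithm for $q$-colorable graphs (Theorem 1).

*Proof of Theorem 1.* We show by induction that $\varphi_t$ is proper. This is clear if $j=1$, so suppose $j\ge2$. Layers $j,\dots,k$ were empty at the end of time $t'$, and layers $1,\dots,j-1$ have not changed since. So $\varphi_t$ agrees with $\varphi_{t'}$ outside $W$.

Since $\varphi_{t'}$ properly colors $G_{t'}$, every bad edge was inserted after time $t'$. Moreover, every bad edge has an endpoint in $W$. (Under edge updates, this holds because $\chi$ cannot give both endpoints color $q$.) Hence edges with no endpoint in $W$ are properly colored. An edge with one endpoint in $W$ has colors from different palettes. An edge with both endpoints in $W$ is properly colored because $\chi$ is proper.

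In all cases $|W|\le2d^{k-j+1}$, and index $j$ is chosen at most $T/d^{k-j}$ times. So vertices enter layers at most $2kdT$ times in total. A vertex changes color only when it enters a layer or is erased from one of layers $2,\dots,k$. Each such erasure follows an entry, so the recourse is at most $4kdT$. ∎

## 3 Lower bounds (Theorems 2 and 3)

We first sketch the argument for bipartite graphs with $c=3$. Take a constant number of *units*, each consisting of a large block of $d^2$ vertices, a medium block of $d$ vertices, and a single vertex. Join the large block of one unit to all of a second unit by sparse, well-mixed edges. A color that is common in the large block cannot then be common in the second unit's medium block, nor used by its single vertex.

Among a few such pairs, two exclude the same color. Using $O(d)$ updates, join the medium block of one to the single vertex of the other. Two colors are now excluded at that vertex. Among a few such vertices, two have the same excluded colors, and the adversary joins them by an edge.

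The algorithm must now change the common color of some block. If it changes a medium block, it pays $\Omega(d)$, and the adversary redoes only the last edge. If it changes a large block, it pays $\Omega(d^2)$, and the adversary redoes $O(d)$ edges. Either way the recourse is $\Omega(d)$ per update, with $n=O(d^2)$.

### 3.1 Blocks, links and labels

Fix an integer $d\ge2$. For $i\in[k+1]$ let $s_i=d^{k+1-i}$. A *block of level $i$* is a set of $s_i$ vertices, and $s_i$ is its *weight*. Thus level 1 is the heaviest. Blocks that exist at the same time are always disjoint.

The following is the usual probabilistic construction of a disperser.

**Lemma 3.1.** *Let $A,B$ be disjoint nonempty sets with $|A|\ge|B|$. There is a bipartite graph between them in which each vertex of $A$ has degree at most $8c^2$, and in which any $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge|A|/(2c)$ and $|B'|\ge|B|/(2c)$ are joined by an edge.*

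*Proof.* Let each vertex of $A$ choose $8c^2$ neighbors in $B$, uniformly and independently. A given pair $A',B'$ has no edge with probability at most $(1-\frac1{2c})^{8c^2|A'|}\le e^{-2|A|}$. There are at most $4^{|A|}<e^{2|A|}$ pairs. ∎

To *link* two blocks is to insert such a graph between them. Inserting or deleting a link takes at most $8c^2|A|$ edge updates, or at most $|B|$ vertex updates. If the graph formed by the blocks and their links is $q$-colorable, then so is the underlying graph, even while some links are only partly present.

Given a solution, we maintain a *label* in $[c]$ for each block. Initially the label is a most frequent color in the block. After each update, if fewer than a $1/(2c)$ fraction of the block's vertices have that color, the label is *reset* to a currently most frequent color. The *weight* of a reset is the weight of its block.

**Lemma 3.2.** *(a) Linked blocks have different labels. (b) The total weight of all resets is at most $2c$ times the recourse.*

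*Proof.* At least a $1/(2c)$ fraction of each block is colored with its label, so (a) follows from Lemma 3.1. When a label is chosen, at least a $1/c$ fraction of the block has that color. So more than a $1/(2c)$ fraction is recolored before the next reset, which gives (b). ∎

### 3.2 Strategies

**Definition.** A *strategy* consists of a finite set $\mathcal B$ of blocks, with the number at each level independent of $d$, and a rule that assigns link sets $E_1(\lambda),\dots,E_{k+1}(\lambda)$ to each labeling $\lambda:\mathcal B\to[c]$. The rule must satisfy three conditions.

- **(S1)** $E_t(\lambda)$ depends only on the labels at levels $1,\dots,t-1$.
- **(S2)** The graph $\bigcup_tE_t(\lambda)$ on $\mathcal B$ is $q$-colorable, but $\lambda$ does not properly color it.
- **(S3)** Under edge updates, the heavier end of each link in $E_t(\lambda)$ has level $t$. Under vertex updates, the lighter end has level $t$.

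By (S3), the sets $E_t(\lambda)$ are disjoint, and each link in $E_t(\lambda)$ can be inserted or deleted with $O(c^2s_t)$ updates.

*Edge updates.* We combine gadgets of equal type, in the manner of the classical adversaries for online coloring of trees [2, 9]. The difference is that the links leaving a block must be chosen before its label is known.

A *unit* is a set of $k+1$ blocks, one of each level. A *gadget of rank 0* is a unit, which is also its *head*. For $1\le t\le k+1$, a *gadget of rank $t$* is formed by *merging* $q$ disjoint gadgets of rank $t-1$, called its *parts*. Let $u_1,\dots,u_q$ be their heads. The level-$t$ blocks of $u_1,\dots,u_{q-1}$ are the *pins* of the new gadget. The merge links the pins to one another and to every block of $u_q$ whose level is at least $t$. The new head is $u_q$.

Given a labeling, a gadget of rank 0 has *type* $\emptyset$. The type of any other gadget is the type of its last part together with the labels of its pins. A gadget is *valid* if it has rank 0, or if its parts are valid and have equal types.

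**Lemma 3.3.** *Let $k=\lfloor(c-1)/(q-1)\rfloor$.*

*(a) Every gadget is $q$-colorable.*

*(b) Whether a gadget of rank $t$ is valid depends only on the labels of its blocks at levels $1,\dots,t-1$.*

*(c) If linked blocks have different labels, then no gadget of rank $k+1$ is valid.*

*(d) If $2^cq^{k+1}$ units are partitioned into gadgets of rank at most $k$, then some $q$ of these gadgets have the same rank and type.*

*Proof.* (a) We show by induction that a gadget of rank $t$ has a proper $q$-coloring in which all head blocks of level greater than $t$ have the same color. Permute the colors in the $j$th part so that its head blocks of level at least $t$ have color $j$. Every new link joins two such blocks from different parts, so the coloring is proper and has the required form.

(b) The type of a gadget of rank $t'$ depends only on labels at levels $1,\dots,t'$. Validity at rank $t$ compares types only at ranks below $t$.

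(c) In a gadget of rank $t$, each head block of level at least $t$ is linked to every pin that contributes to the type. So its label lies outside the type. Now consider a valid gadget of rank $t\ge1$ whose parts have type $Z$. Its pins are level-$t$ head blocks of parts, so their labels lie outside $Z$. These labels are distinct because the pins are linked.

By induction, the type of a valid gadget of rank $t$ has exactly $t(q-1)$ colors. At rank $k+1$, the last head block needs one further color. This is impossible because $(k+1)(q-1)+1>c$.

(d) There are at most $2^c$ types, and a gadget of rank $t$ contains $q^t$ units. If the claim failed, the number of units would be at most $\sum_{t=0}^k2^c(q-1)q^t<2^cq^{k+1}$. ∎

**Lemma 3.4.** *There is a strategy for edge updates.*

*Proof.* Take $2^cq^{k+1}$ units and any labeling $\lambda$. For $t=1,\dots,k+1$, merge groups of $q$ gadgets of rank $t-1$ and equal type for as long as possible, choosing the groups by a fixed rule. Let $E_t(\lambda)$ be the links added in round $t$. Conditions (S1) and (S3) hold by construction. All gadgets formed are valid, and by Lemma 3.3(d) one has rank $k+1$. Parts (a) and (c) of that lemma give (S2). ∎

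*Vertex updates.* Here a link to an earlier block may depend on that block's label. This is the setting of batch coloring, studied by Boyar et al. [4], and we use the same kind of construction.

**Lemma 3.5.** *There is a strategy for vertex updates.*

*Proof.* Fix a labeling $\lambda$. A *cluster of rank 1* consists of $q$ pairwise linked blocks of level 1. Its *type* is the set of their labels.

For $2\le t\le k+1$, a cluster of rank $t$ is built from $q$ new blocks of level $t$ and $qc$ disjoint clusters of rank $t-1$ having a common type $Z$. Link the new blocks to one another. For each new block $B$ and each $z\in Z$, link $B$ to a block labeled $z$ in one of the old clusters. Use a different old cluster for each pair $(B,z)$. The new type is $Z$ together with the labels of the new blocks. Thus every color in a cluster's type labels one of its blocks.

Each old cluster receives at most one link. After permuting colors within the old clusters, the new cluster is therefore $q$-colorable. If $\lambda$ is proper, the new blocks have $q$ distinct labels outside $Z$, so a cluster of rank $t$ has $tq$ colors in its type. At rank $k+1$ this is impossible, because $(k+1)q>c$.

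Let $M_{k+1}=1$ and $M_{t-1}=qc(M_t+2^c)$. Any $M_{t-1}$ clusters contain $M_t$ disjoint groups of $qc$ clusters of equal type. So with $qM_t$ blocks at each level $t$, a fixed rule builds $M_t$ clusters of each rank $t$. Let $E_t(\lambda)$ be the links added at rank $t$. Conditions (S1)–(S3) follow. ∎

### 3.3 Lower bound for offline solutions

*Proof of Theorem 2.* Take the strategy from Lemma 3.4 or Lemma 3.5, and let $d=\lfloor(n/|\mathcal B|)^{1/k}\rfloor$. The blocks fit in $V$, and $d=\Theta(n^{1/k})$. Constants in this proof depend on $c$ and $q$.

*The input.* The adversary cannot see the labels, so it tries all of them. For a labeling $\lambda$ of levels $1,\dots,t-1$, define the update sequence $\mathrm{Phase}_t(\lambda)$ as follows.

1. Insert the links $E_t(\lambda)$. These are well defined by (S1).
2. If $t\le k$, repeat the following $d$ times: for every extension $\lambda'$ of $\lambda$ to level $t$, run $\mathrm{Phase}_{t+1}(\lambda')$.
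3. Delete the links $E_t(\lambda)$.

The input consists of any number of copies of $\mathrm{Phase}_1$, run with the empty labeling. At every time the links present lie in $\bigcup_tE_t(\lambda)$ for a single $\lambda$. So the input is $q$-colorable by (S2).

*Upper bound on the length.* Steps 1 and 3 take $O(s_t)$ updates. Step 2 runs $O(d)$ phases of the next level. Since $ds_{t+1}=s_t$, backward induction shows that $\mathrm{Phase}_t$ has length $O(s_t)$.

*Lower bound on the recourse.* Fix any solution, and maintain its labels as in Section 3.1. Call a run of $\mathrm{Phase}_t(\lambda)$ *matched* if, when it starts, the labels at levels $1,\dots,t-1$ agree with $\lambda$. We claim that the resets during a matched run have total weight at least $ds_t$.

The proof is by backward induction on $t$. If a block at one of levels $1,\dots,t-1$ is reset during the run, that reset alone has weight at least $s_{t-1}=ds_t$. So assume that these labels agree with $\lambda$ throughout.

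Suppose $t=k+1$. After Step 1, all the links that the strategy assigns to the current labeling are present. By Lemma 3.2(a) that labeling is proper, contradicting (S2). So this case does not arise.

Suppose $t\le k$, and consider one of the $d$ repetitions in Step 2. If a level-$t$ block is reset during it, that reset has weight $s_t$. Otherwise the level-$t$ labels stay fixed, so one of the repetition's subphases is matched. By induction, the resets in that subphase have weight at least $ds_{t+1}=s_t$. Summing over the repetitions proves the claim.

Every run of $\mathrm{Phase}_1$ is matched. It therefore has $O(s_1)$ updates and resets of weight at least $ds_1$. By Lemma 3.2(b), the recourse is $\Omega(d)=\Omega(n^{1/k})$ per update. ∎

### 3.4 Lower bounds for growing palettes

To avoid losing a factor exponential in $c$, the adversary responds to a reset only within the gadget where it occurs. Throughout this section $q=2$ and $k=c-1$, so $s_i=d^{c-i}$.

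*Proof of Theorem 3(i).* Let $d=\lfloor n^{1/(c-1)}/32\rfloor$. Then $d\ge2$ and $d\ge n^{1/(c-1)}/64$. Take $4^c$ units. They occupy at most $2\cdot4^cd^{c-1}\le n$ vertices.

*The adversary.* It keeps the units partitioned into gadgets, initially all of rank 0, and repeats the following move.

- If some gadget of the partition is invalid, *split* it into its parts by deleting the links of its last merge.
- Otherwise, merge two gadgets of the partition that have the same rank and type.

Between moves, all links are complete. If all gadgets are valid, their ranks are at most $c-1$, by Lemmas 3.2(a) and 3.3(c). Lemma 3.3(d) then supplies a merge. So the adversary can continue indefinitely. The graph is always bipartite by Lemma 3.3(a).

*Charging scheme.* A merge or split at rank $t$ involves at most $c$ links, so it takes at most $ms_t$ updates, where $m=8c^3$.

Consider a gadget of rank $t$ that is split. It was valid when its merge began and is invalid when its split begins. By Lemma 3.3(b), one of its blocks at some level $i<t$ was reset in between. Charge the merge and the split to that reset.

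At the time of a reset, its block lies in at most one gadget of each rank. So a reset at level $i$ is charged at most
$$
\sum_{t>i}2ms_t\;\le\;4ms_i/d .
$$
The uncharged merges are those of gadgets that still exist. Their cost is at most some $b$ that is independent of the number of moves.

Let $R$ be the recourse and $T$ the number of updates at the end of a move. By Lemma 3.2(b),
$$
T\;\le\;b+8cm\,R/d. \tag{1}
$$
Letting $T$ grow, the amortized recourse is at least $d/(64c^4)\ge n^{1/(c-1)}/(4096c^4)$. ∎

*Proof of Theorem 3(ii).* We use the same adversary with trees as gadgets. Let $d=\lfloor n^{2/(c(c-1))}/16\rfloor$. Then $d\ge2$, $d\ge n^{2/(c(c-1))}/32$, and $n\ge4^cd^{c(c-1)/2}$.

A gadget of rank 0 is a single vertex, its *root*. For $1\le t\le c$, a gadget of rank $t$ has $s_t+1$ parts of rank $t-1$. The roots of the first $s_t$ parts form a new block of level $t$, and each is joined by an edge to the root of the last part. That root is the new root.

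The new block receives a label when the merge begins, and it is discarded when the gadget is split. The type of the gadget is the type of its last part together with this label. Validity is defined as before. It again depends only on labels at levels below $t$, and Lemma 3.2(b) still holds.

The color of a root lies outside its gadget's type, because the root has a neighbor of each color in that type. Hence, in a valid gadget, the label of the new block lies outside the common type of the parts. So a valid gadget of rank $t$ has $t$ colors in its type, and no gadget of rank $c$ is valid.

A gadget of rank $t$ has $p_t=\prod_{i\le t}(1+s_i)$ vertices. Suppose all gadgets are valid and no $s_{t+1}+1$ of them have the same rank $t$ and the same type. Then
$$
n\;\le\;\sum_{t=0}^{c-1}2^cs_{t+1}p_t\;=\;2^c(p_c-1)\;<\;4^cd^{c(c-1)/2},
$$
a contradiction. So a move is always available.

A merge or split at rank $t$ takes $s_t$ updates, so (1) holds with $m=1$. The amortized recourse is at least $d/(8c)\ge n^{2/(c(c-1))}/(256c)$. ∎

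## 4 Forests (Theorem 4)

The proof has three parts. Section 4.1 reduces the problem to rooted forests of logarithmic depth. Section 4.2 colors such forests with $O(\sqrt S)$ colors. Section 4.3 bounds the recourse. Let $h=\log n$.

### 4.1 Reduction to shallow rooted forests

We use an unrooted variant of heavy-path decomposition [13].

**Lemma 4.1.** *The edges of a dynamic forest $F$ can be partitioned online into a graph $P$ of maximum degree 2 and a rooted forest $R$ in which each vertex has at most $h$ proper ancestors. Each update to $F$ causes $O(h)$ edge insertions and deletions in $P$ and $R$.*

*Proof.* Each neighbor $x$ of a vertex $v$ determines a *branch* at $v$, namely the component of $x$ in $F-v$. Order these branches by decreasing size, breaking ties by a fixed order on the neighbors. Call the first two *heavy* and the others *light*. If the branch of $x$ at $v$ is light, put the edge $xv$ in $R$, with $v$ as the parent of $x$. Put all other edges in $P$. Then $P$ has maximum degree 2.

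A light branch contains less than a third of its tree. So if $v$ is a parent of $x$, the branch of $v$ is the unique largest branch at $x$. Hence $x$ has only one parent and is not the parent of $v$. Since $F$ is acyclic, $R$ is a rooted forest.

Fix a vertex $a$. Call $v\ne a$ *light for $a$* if some light branch at $v$ contains $a$, and let $\beta(v)$ be the size of that branch. Of any two such vertices, one, say $v$, lies in the branch containing $a$ at the other, $v'$. There are three branches at $v$ of size at least $\beta(v)$. At least two of them avoid $v'$, and these lie in the same branch at $v'$ as $v$. Thus $\beta(v')>2\beta(v)$.

Since $1\le\beta(v)<n/3$, at most $h$ vertices are light for $a$. Every proper ancestor of $a$ is light for $a$, which gives the depth bound.

Now insert an edge $ab$ into $F$. At a vertex $v\ne a$ in the old tree of $a$, only the branch containing $a$ changes, and it grows. So the choice of heavy branches at $v$ changes only if $v$ was light for $a$, and then by one exchange. The same holds in the old tree of $b$. At $a$ and at $b$, the new branch displaces at most one other. Thus $O(h)$ edges change status. A deletion is the reverse of an insertion. ∎

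After each update to $F$, we apply the resulting deletions to $P$ and $R$ before the insertions. The degree and depth bounds then hold at every intermediate step.

We keep $P$ properly 3-colored by recoloring at most one endpoint of each inserted edge. The color of a vertex in $F$ is the pair of its colors in $P$ and $R$. So it suffices to color $R$ with $25\lceil\sqrt S\rceil$ colors and amortized recourse $O(n^{1/S}h^2)$ per change to $R$.

### 4.2 Coloring a rooted forest

A vertex cannot afford to recolor its many small children whenever one large child comes or goes. It therefore summarizes its children by thresholds that are refreshed at different rates, as the layers are in Section 2. The color of a child depends only on thresholds that are refreshed rarely enough to pay for recoloring it.

Let $d=\lceil n^{1/S}\rceil\ge2$ and $K=\lceil\sqrt S\rceil$. The *rank* of $v$ is
$$
\sigma(v)=\lfloor\log_d(\text{number of vertices in the subtree of }v)\rfloor\in\{0,\dots,S\}.
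$$
An *event at $v$* occurs when $v$ gains a child, loses a child, or has a child whose rank changes. A change to $R$ causes at most one event at each vertex.

*Thresholds.* Each vertex $v$ stores thresholds $\theta_1(v),\dots,\theta_K(v)$, initially $-1$. After every $d^i$th event at $v$, we *refresh* $\theta_i(v)$. It becomes the rank of the $(2d^i)$th highest-ranked child of $v$, or $-1$ if $v$ has fewer than $2d^i$ children.

**Lemma 4.2.** *After each change to $R$, for every $v$ and $i\in[K]$:*

*(a) if $\theta_i(v)\ge0$, then $\sigma(v)\ge\theta_i(v)+i$;*

*(b) fewer than $3d^i$ children of $v$ have rank greater than $\theta_i(v)$.*

*Proof.* Fewer than $d^i$ events have occurred at $v$ since the last refresh, or since the start if there has been none. If $\theta_i(v)\ge0$, then at that refresh at least $2d^i$ children had rank at least $\theta_i(v)$. More than $d^i$ still do, which gives (a). At the refresh, fewer than $2d^i$ children had rank greater than $\theta_i(v)$. Each event adds at most one, which gives (b). ∎

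The *class* of a child $x$ of $v$ is the largest $i\in[K]$ with $\sigma(x)\le\theta_i(v)$, or 0 if there is none.

*Codes.* We encode the thresholds of $v$ by rounded differences, starting with the most stable. Let $a_K(v)=0$. For $i=K-1,\dots,1$, let $u_i(v)$ be the least nonnegative integer such that
$$
a_i(v):=a_{i+1}(v)+i\,u_i(v)\;>\;\theta_i(v).
$$
If $u_i(v)>0$, then $\theta_i(v)\ge0$, and $a_i(v)\le\theta_i(v)+i\le\sigma(v)$ by minimality and Lemma 4.2(a). So by induction,
$$
a_i(v)\le\sigma(v)\quad\text{for all }i\in[K]. \tag{2}
$$
Finally, let $u_0(v)=\sigma(v)-a_1(v)$ and $a_0(v)=\sigma(v)$.

Let $\gamma$ be a prefix-free binary code for the nonnegative integers with $|\gamma(u)|\le1+2\log(u+1)$, such as Elias's gamma code of $u+1$ [7]. Define
$$
\operatorname{code}(v)=\gamma(u_{K-1}(v))\,\gamma(u_{K-2}(v))\cdots\gamma(u_0(v)).
$$
Its *$i$-prefix* is the part that encodes $u_{K-1}(v),\dots,u_i(v)$. For $i\ge1$, this prefix depends only on $\theta_i(v),\dots,\theta_{K-1}(v)$.

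**Lemma 4.3.** *Every code has at most $10K$ bits.*

*Proof.* Write $u_i=u_i(v)$ and $g_i=\max(i,1)$. Then $\sum_{i=0}^{K-1}g_iu_i=\sigma(v)\le K^2$. Since $g_i\le K$, we have $u_i+1\le(K/g_i)(1+g_iu_i/K)$. Therefore
$$
\sum_{i=0}^{K-1}\ln(u_i+1)\;\le\;\ln\frac{K^K}{(K-1)!}+\frac{\sigma(v)}K\;\le\;(K+\ln K)+K\;\le\;3K .
$$
The length of the code is at most $K+6K/\ln2<10K$. ∎

**Lemma 4.4.** *Let $x$ be a child of $v$, of class $i<K$, with $\sigma(x)<\sigma(v)$. Then $\operatorname{code}(x)$ and $\operatorname{code}(v)$ differ at a position within the $i$-prefix of each.*

*Proof.* If $i\ge1$, then $a_i(v)>\theta_i(v)\ge\sigma(x)\ge a_i(x)$ by (2). If $i=0$, then $a_0(v)=\sigma(v)>\sigma(x)=a_0(x)$. In either case the sequences $(u_{K-1},\dots,u_i)$ of $x$ and $v$ differ. The claim follows because $\gamma$ is prefix-free. ∎

Figure 2 defines the coloring. Its last case is one step of Cole and Vishkin's color reduction [6].

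> **algorithm Thresholds**
>
> After each change to $R$, update the ranks and refresh the thresholds that are due. Then give each vertex $x$ the first color below that applies, where $v$ denotes its parent.
>
> 1. If $x$ is a root, use the color $\mathsf{root}$.
> 2. If $x$ has class $K$, use $(\mathsf{far},\lfloor\sigma(x)/K\rfloor)$.
> 3. If $\sigma(x)=\sigma(v)$, use $(\mathsf{tied},p)$, where $p$ is the parity of the number of ancestors of $x$ that have rank $\sigma(x)$.
> 4. Otherwise use $(\mathsf{coded},j,z)$, where $j$ is the first position at which $\operatorname{code}(x)$ and $\operatorname{code}(v)$ differ, and $z$ is bit $j$ of $\operatorname{code}(x)$.

**Figure 2.** The algorithm for rooted forests (Theorem 4).

**Lemma 4.5.** *The coloring is proper and uses at most $25K$ colors.*

*Proof.* Case 4 is well defined by Lemma 4.4. By Lemma 4.3, the number of colors is at most $1+(K+1)+2+20K\le25K$.

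Consider a child $x$ of $v$. Their colors differ if they come from different cases, and $x$ is not a root. If both are $\mathsf{far}$, then $\sigma(v)\ge\theta_K(v)+K\ge\sigma(x)+K$, so their colors differ. If both are $\mathsf{tied}$, their parities differ. If both are $\mathsf{coded}$ with the same position $j$, each color contains bit $j$ of that vertex's own code. These bits differ by the choice of $j$ for $x$. ∎

### 4.3 Upper bound on the recourse

**Lemma 4.6.** *Algorithm Thresholds has amortized recourse $O(dh^2)$ per change to $R$.*

*Proof.* Consider inserting or deleting the edge from a child $x_0$ to a parent $v_0$. Let $A$ consist of $v_0$ and its ancestors, so $|A|\le h+1$. Only vertices in $A$ have events, or changes in rank, thresholds or code.

We count every vertex of $A\cup\{x_0\}$ as recolored, at cost $O(h)$. Any other vertex keeps its parent, rank and code. It can change color only if its parent is in $A$, or if it is $\mathsf{tied}$ and its parity changes.

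*Children of vertices in $A$.* Fix $v\in A$. Let $i$ be the largest index such that $\theta_i(v)$ is refreshed now, or 0 if there is none. We claim that at most $3d^{i+1}$ children $y\notin A\cup\{x_0\}$ of $v$ change color.

Suppose $i<K$, and consider such a child with $\sigma(y)\le\theta_{i+1}(v)$. Its class $i'$ exceeds $i$ and is unchanged. If $i'=K$, its color depends only on its own rank. Otherwise $\sigma(y)<\sigma(v)$ by Lemma 4.2(a). By Lemma 4.4, its color then depends only on its own code and the $i'$-prefix of $\operatorname{code}(v)$, and neither has changed. By Lemma 4.2(b), fewer than $3d^{i+1}$ children remain.

Suppose $i=K$. A child keeps its $\mathsf{far}$ color unless its rank exceeds the old or the new value of $\theta_K(v)$. Fewer than $6d^K\le3d^{K+1}$ children do so. This proves the claim.

Each index $i\ge1$ arises at most once per $d^i$ events at $v$. These indices therefore cost at most $3dK$ per event, amortized. Index 0 costs at most $3d$. Summing over $A$ gives $O(dhK)$ per change.

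*Changes of parity.* If the parity of a $\mathsf{tied}$ vertex $y\notin A\cup\{x_0\}$ changes, then before or after the change some $v\in A$ is an ancestor of $y$ with the same rank as $y$.

The descendants of $v$ that have rank $\sigma(v)$ form a tree rooted at $v$. Its leaves have disjoint subtrees in $R$, each of size at least $d^{\sigma(v)}$, so it has fewer than $d$ leaves. It therefore has at most $d(h+1)$ vertices. Summing over $A$, before and after the change, gives $O(dh^2)$.

Since $K\le S\le h$, the total is $O(dh^2)$. ∎

By Lemma 4.1, each update to $F$ causes $O(h)$ changes to $P$ and $R$. With Lemmas 4.5 and 4.6, this proves Theorem 4.

### 4.4 The number of colors for a given recourse

*Proof of Corollary 5.* We may assume that $n$ is large. Let $L=\log n/\log r\ge1$.

For the upper bounds, apply Theorem 1 with $k=\lceil2L\rceil$ and Theorem 4 with $S=\lceil2L\rceil$. They use $O(L)$ and $O(\sqrt L)$ colors, respectively. Both have amortized recourse $O(\sqrt r\log^3n)$, which is at most $r$ because $r\ge\log^8n$.

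For the lower bounds, suppose $c-1\le L/2$ in the bipartite case, or $c(c-1)/2\le L/2$ for forests. Then $c\le\log n\le r^{1/8}$, and the hypothesis of Theorem 3 holds. That theorem gives amortized recourse at least $r^2/(4096c^4)>r$. ∎

## 5 Concluding remarks

For every fixed number of colors, this paper determines the optimal recourse on $q$-colorable graphs up to a constant factor, under both edge and vertex updates. Dynamization turns out to give the optimal exponent in both models. On forests it does not: there the optimal exponent is $\Theta(1/c^2)$.

### 5.1 Open problems

For forests:

- Theorem 4 matches the lower bound only up to the constant in the exponent. Is the optimal exponent exactly $2/(c(c-1))$?
- Can the algorithm be implemented with update time within a polylogarithmic factor of its recourse?

For bipartite graphs:

- How many colors are needed for constant recourse? Corollary 5 gives $\Omega(\log n/\log\log n)$ for deterministic algorithms, and [14] gives $\tilde O(\log^2n)$.
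- Theorem 2 rules out any gain from randomization when $c$ is fixed. Does randomization help against an oblivious adversary when $c$ grows with $n$?

### 5.2 Variations on the model

*Bounded arboricity.* Orient each link in Section 3.3 away from its larger block, breaking ties arbitrarily. By Lemma 3.1, every outdegree is then bounded in terms of $c$ and $q$. So Theorem 2 holds even for inputs of constant arboricity. In contrast, such graphs can be kept oriented with constant outdegree using only $O(\log\log n)$ amortized edge flips [11]. We do not know whether the exponent for coloring is already of order $1/c$ at arboricity 2.

*Worst-case recourse.* Our lower bounds are amortized, so they also apply to worst-case recourse. The algorithms in Figures 1 and 2 occasionally recolor many vertices at once. It would be interesting to deamortize them without adding colors.
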